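\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Lev}{\Lambda_{\mathrm{ev}}}
\newcommand{\SY}{\mathrm{SY}}
\newcommand{\bdy}{\partial}

\begin{document}

\title[An integral symplectic basis]{An integral symplectic basis for 3-manifold triangulations}
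\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathews and Purcell used oscillating curves on a Heegaard surface to complete the Neumann--Zagier vectors of an ideal triangulation to a basis which is symplectic up to a factor of two. They asked for dual vectors which are even. We determine exactly when these exist, and for every triangulation we construct a symplectic basis over the integers from simple oscillating curves. Its entries are bounded independently of the triangulation, by $19$ for every link complement in the 3-sphere. For torus boundary, we also show that the linear gluing and cusp equations always have an integer solution with entries of absolute value at most $6$.
\end{abstract}

\maketitle

\section{Introduction}

An ideal triangulation with $n$ tetrahedra determines a lattice $J\cong\ZZ^{2n}$ with a symplectic form $\omega$. Thurston's gluing and cusp equations~\cite{Thurston} are recorded by vectors in $J$. Neumann and Zagier computed $\omega$ on these vectors~\cite{NZ}, and Neumann described the lattice they span~\cite{Neumann}. Symplectic matrices built from them, and integer solutions of the associated linear equations, are used in computing Chern--Simons invariants and their quantum relatives; see for example~\cite{Neumann, DG, GHHR}.

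Mathews and Purcell~\cite{MP} gave a geometric construction of vectors dual to the gluing vectors. They consider \emph{oscillating curves}, which lie on a Heegaard surface and reverse orientation whenever they run along an ideal edge. Such a curve $x$ has a \emph{combinatorial holonomy} $h(x)\in J$, and they prove that
\begin{equation}\label{Eqn:MP}
\omega(h(x),h(y)) = 2\,x\cdot y .
\end{equation}
They then complete a set of edge curves $C_i$ and boundary curves $\mfm_j,\mfl_j$ to a symplectic basis of curves, by constructing duals $\Gamma_i$. Because of the factor of two in \eqref{Eqn:MP}, the holonomies span a sublattice of index $2^n$, and the resulting solutions of the linear equations are only half-integral. They ask for an algorithm producing duals which are \emph{even}, that is, have holonomy in $2J$~\cite[\S1.2]{MP}.

Here we answer that question and remove the factor of two for all triangulations. Throughout, $M$ is a compact connected oriented 3-manifold with nonempty boundary, and $\calT$ is an ideal triangulation of its interior with $n$ tetrahedra and $n_E$ edges. The boundary has $n_c$ components, of total genus $g$ and largest genus $g_*$. Put
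\[
N = n_E-n_c = n-g, \qquad r = \dim H_1(M;\FF)-g .
\]
By Poincar\'e--Lefschetz duality, $r$ is the dimension of the cokernel of $H_1(\bdy M;\FF)\to H_1(M;\FF)$. It vanishes for link complements in $S^3$.

\begin{theorem}\label{Thm:Main}
There is an algorithm, using $O(n^3)$ arithmetic operations, which finds classes of oscillating curves $X_1,Y_1,\dots,X_n,Y_n$ with the following properties.
\begin{enumerate}
\item Every $Y_i$ is even, and the vectors $e_i=h(X_i)$, $f_i=\frac12h(Y_i)$ form a basis of $J$ over $\ZZ$, with
\[
\omega(e_i,f_j)=\delta_{ij},\qquad \omega(e_i,e_j)=\omega(f_i,f_j)=0 .
\]
\item The classes $X_1,\dots,X_{N-r}$ are edge curves. Together with $Y_{N-r+1},\dots,Y_N$, they form a basis of the group generated by all edge curves. The last $g$ pairs are combinations of boundary curves and edge curves, and give a symplectic basis of $H_1(\bdy M)$.
\item Every entry of every $e_i$ and $f_i$ has absolute value at most $17+2g_*+16r$.
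\item The classes are represented by simple oscillating curves which are pairwise disjoint, except that $X_i$ meets $Y_i$ in one point.
\end{enumerate}
No basis of $J$ contains the holonomies of more than $N-r$ edge curves.
\end{theorem}

Thus every triangulation of every link complement in $S^3$ has a Neumann--Zagier matrix which extends to an element of $\mathrm{Sp}(2n,\ZZ)$ with entries between $-19$ and $19$. Here the cusp rows are the ones chosen by the algorithm.

In the question of Mathews and Purcell, the edge curves and boundary curves are kept and only the duals are changed. The answer is as follows.

\begin{theorem}\label{Thm:Even}
Let $(C_i,\Gamma_i)_{i\le N}$, $(\mfm_j,\mfl_j)_{j\le g}$ be a symplectic basis of classes of oscillating curves, where the $C_i$ are edge curves and the $\mfm_j,\mfl_j$ are combinations of boundary curves and edge curves. The $\Gamma_i$ can be replaced by even duals if and only if
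\begin{enumerate}
\item[(a)] $r=0$, and
\item[(b)] every integer combination of the $\mfm_j,\mfl_j$ which vanishes in $H_1(M;\FF)$ is even.
\end{enumerate}
If \textup{(a)} holds, then \textup{(b)} can be arranged by adding edge curves to the $\mfm_j,\mfl_j$. If moreover $\bdy M$ is connected and these are curves on $\bdy M$, then an isotopy in $\bdy M$ suffices.
\end{theorem}

So the answer is positive for all knot complements in $S^3$. Both conditions can fail. The once-punctured torus bundle with monodromy $\left(\begin{smallmatrix}3&2\\1&1\end{smallmatrix}\right)$ has first homology $\ZZ\oplus\ZZ/2$, so $r=1$ and none of its triangulations has even duals. For the triangulation of the Whitehead link complement studied in~\cite{MP}, condition (a) holds but (b) fails for every choice of curves on the cusps; see Section~\ref{Sec:Whitehead}.

The number $r$ is already visible in Neumann's work, as 2-torsion in the homology of his chain complex \cite[Theorem~4.2]{Neumann}; see also \cite[\S2]{GZ}. His theorem implies the necessity of (a), and with linear algebra it gives the existence of some integral symplectic basis adapted to the gluing vectors. What we add is the realisation of such a basis by curves, the exact criterion of Theorem~\ref{Thm:Even}, and bounds which do not grow with $n$. We have not determined whether the dependence on $r$ and $g_*$ in (3) is necessary, and we do not claim that our constants are optimal.

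\subsection{Quadrilateral curves}
We treat oscillating curves as cycles with twisted coefficients. This viewpoint is due to Dimofte and van der Veen~\cite{DvV}, who work with the odd homology of a double cover and obtain a form-preserving injection into $J$ with finite cokernel. Our main tool is the curve bounding a normal quadrilateral. The entries of $h(x)$ are the intersection numbers of $x$ with these curves, and each such curve has holonomy twice a generator of $J$. This inverts $h$ up to a factor of two, extending a pair of adjoint maps which Neumann used for boundary curves~\cite[\S4]{Neumann}. It reduces both parity and size to counting crossings.

\subsection{Applications}
Suppose $\bdy M$ consists of tori. A \emph{flattening} is an integer solution of the linear gluing and cusp equations, with angles measured in units of $\pi$; we recall the definition in Section~\ref{Sec:Matrices}. Neumann proved that flattenings exist~\cite[Lemma~6.1]{Neumann}. Theorem~\ref{Thm:Main} gives a formula for one (Proposition~\ref{Prop:Solve}), replacing the half-integral formula of~\cite{MP}. Quadrilateral curves also show that it can be made small.

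\begin{theorem}\label{Thm:Small}
If $\bdy M$ consists of tori, then $\calT$ has a flattening with all entries between $-6$ and $6$. Indeed, every flattening can be changed into such a one by adding integer multiples of the deformations $\omega(h(C),\cdot\,)$, where $C$ ranges over the edge curves.
\end{theorem}

No hypothesis on homology or geometry is needed. The bound cannot be lowered below $2$, since an edge of degree one forces an entry equal to $2$.

\subsection{Organisation}
Section~\ref{Sec:Curves} describes the Heegaard surface and oscillating curves. In Section~\ref{Sec:Holonomy} we introduce quadrilateral curves and identify the even classes. In Section~\ref{Sec:Short} we construct a symplectic basis of curves with small holonomy. In Section~\ref{Sec:Integral} we correct its parity and prove Theorems~\ref{Thm:Main} and~\ref{Thm:Even}. Section~\ref{Sec:Matrices} contains the proof of Theorem~\ref{Thm:Small} and an example.

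\section{Oscillating curves on the Heegaard surface}\label{Sec:Curves}

\subsection{Cell decomposition}
Truncate each tetrahedron at its vertices and then along its edges. The resulting polyhedra glue to a handlebody $W$, which is a regular neighbourhood of the dual graph $G$ of $\calT$. We recover $M$ from $W$ by attaching one 2-handle for each ideal edge. The surface $H=\bdy W$ is connected, with $\chi(H)=-2n$. It is always viewed from outside $W$.

The triangulation of $\bdy M$ induced by $\calT$ has $2n_E$ vertices, $6n$ edges and $4n$ triangles. Comparing Euler characteristics gives the identity $n_E-n_c=n-g$ used above.

The surface $H$ has one \emph{hexagon} for each boundary triangle, and one \emph{rectangle} for each edge of each tetrahedron. The hexagons form the subsurface $H_\bdy=H\cap\bdy M$. The rectangles around an ideal edge form an annulus, its \emph{tube}. There are three kinds of 1-cell:
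\begin{itemize}
\item \emph{short edges}, which lie between two hexagons;
\item \emph{long edges}, which lie between two rectangles;
\item \emph{corner arcs}, which lie between a hexagon and a rectangle.
\end{itemize}
Each corner arc is oriented anticlockwise about the vertex of the boundary triangulation which it cuts off. The corner arcs about one vertex form an \emph{end circle} of a tube.

Label the edges of each tetrahedron $a,b,c$, with opposite edges labelled alike, so that the corners of each boundary triangle read $a,b,c$ anticlockwise. Rectangles and corner arcs inherit these labels.

\subsection{Oscillating curves}
Choose a core circle in each tube, crossing each of its long edges once. Let $\calO$ be the local system on $H$ with fibre $\ZZ$ which is trivial off the cores and changes sign across each core.

\begin{definition}
An \emph{oscillating curve} is a closed curve on $H$, transverse to the cores, with an orientation which reverses at each crossing of a core. It defines a class in
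\[
\Lambda=H_1(H;\calO)/\text{torsion}.
\]
\end{definition}

A closed curve admits such an orientation exactly when it crosses the cores an even number of times. Since $\calO\otimes\calO$ is trivial, there is an intersection form on $\Lambda$. It is computed by the usual signs at crossing points, taken away from the cores.

To compute cellularly, orient both halves of a long edge away from its midpoint, so that its boundary is the sum of its endpoints. Suppose a rectangle has corner arcs $\gamma^+$ from $x_0$ to $x_1$ and $\gamma^-$ from $y_1$ to $y_0$, and long edges $\ell_i$ joining $x_i$ to $y_i$. Its boundary is then
\begin{equation}\label{Eqn:Rectangle}
\gamma^+-\gamma^-+\ell_0-\ell_1 .
\end{equation}
The boundary of a hexagon, oriented clockwise, runs positively along its three corner arcs.

\begin{lemma}\label{Lem:Rank}
The lattice $\Lambda$ has rank $2n$, and its intersection form is unimodular.
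\end{lemma}

\begin{proof}
A face of $\calT$ meets $H$ in a loop crossing the cores three times, so $\calO$ is nontrivial. Hence $H_0(H;\calO)$ and $H_2(H;\calO)$ have rank zero, and $\Lambda$ has rank $-\chi(H)$. Unimodularity is Poincar\'e duality.
\end{proof}

By \eqref{Eqn:Rectangle}, the two end circles of the tube of an ideal edge $E$ are homologous. We call their class the \emph{edge curve} $C_E$, and often represent it by an end circle pushed slightly into the tube. Let $\calE\subset\Lambda$ be generated by the edge curves, and let $\calP\supset\calE$ be the image of $H_1(H_\bdy)$. Then $\calE\cdot\calP=0$. A class in $H_1(H_\bdy)$ which vanishes in $\Lambda$ is orthogonal to all curves in $H_\bdy$, so it vanishes in $H_1(\bdy M)$. Thus $\calP/\calE\cong H_1(\bdy M)$, compatibly with intersection numbers.

\section{The symplectic lattice and combinatorial holonomy}\label{Sec:Holonomy}

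The lattice $J$ has generators $\va_t,\vb_t,\vc_t$ for each tetrahedron $t$, with relations $\va_t+\vb_t+\vc_t=0$. The antisymmetric form $\omega$ is given by
\[
\omega(\va_t,\vb_t)=\omega(\vb_t,\vc_t)=\omega(\vc_t,\va_t)=1,
\]
with distinct tetrahedra orthogonal. The \emph{entries} of a vector are its coordinates in the basis $\va_t,\vb_t$. They are bounded in absolute value by the norm
\[
\|v\|=\max_t\max\{|\omega(v,\va_t)|,\,|\omega(v,\vb_t)|,\,|\omega(v,\vc_t)|\}.
\]

Let $h$ send a corner arc in $t$ labelled $a$, $b$ or $c$ to $\va_t$, $\vb_t$ or $\vc_t$ respectively, and send short and long edges to zero. It vanishes on the boundaries of hexagons and rectangles, so it defines the \emph{combinatorial holonomy} $h\colon\Lambda\to J$. A normal curve in the boundary triangulation has the usual holonomy, the signed sum of the corners which it cuts off. For integers $k_E$ we have
\begin{equation}\label{Eqn:EdgeSum}
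\omega\Bigl(\sum_E k_E\,h(C_E),\va_t\Bigr)=k_c+k_c'-k_b-k_b',
\end{equation}
where $k_b,k_b'$ and $k_c,k_c'$ are the coefficients of the two $b$-edges and the two $c$-edges of $t$. Hence
\begin{equation}\label{Eqn:EdgeNorm}
\Bigl\|\sum_E k_E\,h(C_E)\Bigr\|\le 2\,(\max_E k_E-\min_E k_E).
\end{equation}

\begin{remark}
The abstract oscillating curves of~\cite{MP} are the cycles with coefficients in $\calO$ on a certain train track in $H$, whose stations lie on the cores. The complementary regions of the track are discs, so every class in $\Lambda$ arises. Sliding the track onto our 1-skeleton shows that the two holonomies agree. By \eqref{Eqn:MP} and Theorem~\ref{Thm:Adjoint} below, so do the intersection numbers. Our proofs do not use the track.
\end{remark}

\subsection{Quadrilateral curves}
The $b$-edges and $c$-edges of $t$ form a cycle of length four. Let $Q_{t,a}$ be the simple curve which runs lengthwise through their four rectangles, and crosses each hexagon of $t$ from the corner arc labelled $b$ to the corner arc labelled $c$. With this orientation it is an oscillating curve. It bounds the normal quadrilateral disjoint from the $a$-edges. Define $Q_{t,b}$ and $Q_{t,c}$ by permuting the labels cyclically.

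It is useful to push $Q_{t,a}$ into the 1-skeleton. Number the vertices of $t$ so that the $a$-edges are $01$ and $23$, and push the curve towards the faces $012$ and $013$. It becomes a union of four long edges and four paths $\pi_0,\dots,\pi_3$. The path $\pi_i$ lies in the boundary of the hexagon at vertex $i$, and runs from a long edge of a $b$-rectangle to a long edge of a $c$-rectangle. Each of $\pi_2,\pi_3$ is a single short edge. Each of $\pi_0,\pi_1$ consists of a short edge, the corner arc labelled $a$ traversed positively, and another short edge.

\begin{theorem}\label{Thm:Adjoint}
There is a homomorphism $q\colon J\to\Lambda$ sending $\va_t,\vb_t,\vc_t$ to $Q_{t,a},Q_{t,b},Q_{t,c}$. For $x\in\Lambda$ and $v\in J$,
\[
\omega(h(x),v)=x\cdot q(v),\qquad h(q(v))=2v,\qquad q(h(x))=2x .
\]
Consequently \eqref{Eqn:MP} holds, and $h$ and $q$ are injective with images of index $2^n$.
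\end{theorem}

\begin{proof}
The description of the $\pi_i$ gives $h(Q_{t,a})=2\va_t$, and similarly for $b$ and $c$. So $h$ is rationally surjective, and by Lemma~\ref{Lem:Rank} it is injective. Therefore $Q_{t,a}+Q_{t,b}+Q_{t,c}=0$, the map $q$ is well defined, and $hq=2$. Applying injectivity to $hqh=2h$ gives $qh=2$.

In its original position, $Q_{t,a}$ meets the 1-skeleton only in the eight corner arcs of $t$ labelled $b$ or $c$, once each. It crosses those labelled $b$ heading away from the vertex which they cut off, and those labelled $c$ heading towards it. So a corner arc $\gamma$ contributes $-1$ to $x\cdot Q_{t,a}$ in the first case and $+1$ in the second. This equals $\omega(h(\gamma),\va_t)$. The same holds for $b$ and $c$, proving the first formula.

Taking $v=h(y)$ gives \eqref{Eqn:MP}. Finally, $h$ and $q$ are adjoint with respect to unimodular forms, so $|\det h|=|\det q|$, and the product of these is $2^{2n}$.
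\end{proof}

\subsection{Even curves}
Let $\Lev=h^{-1}(2J)$ be the group of even classes. By Theorem~\ref{Thm:Adjoint}, $\Lev=q(J)$ contains $2\Lambda$, and $\Lambda/\Lev$ is an $\FF$-vector space of dimension $n$. Moreover $q(v)\cdot q(v')=2\omega(v,v')$, so
\begin{equation}\label{Eqn:EvenEven}
\text{two even classes have even intersection number.}
\end{equation}

For $x\in H_1(H;\calO)$, let $\bar x$ be its image in $H_1(W;\FF)=H_1(G;\FF)$. This is the set of faces of $\calT$ which $x$ crosses an odd number of times. Let $[G]$ be the cycle consisting of all $2n$ edges of $G$.

\begin{prop}\label{Prop:Parity}
A class $x$ is even if and only if $\bar x$ is $0$ or $[G]$. The map $x\mapsto\bar x$ induces isomorphisms
\[
\Lambda/\Lev\cong H_1(G;\FF)/\langle[G]\rangle,\qquad \Lambda/(\Lev+\calE)\cong H_1(M;\FF).
\]
In particular, the edge curves span a subspace of $\Lambda/\Lev$ of dimension $N-r$.
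\end{prop}

\begin{proof}
By Theorem~\ref{Thm:Adjoint}, $x$ is even if and only if it has even intersection number with every quadrilateral curve. The part of $H$ in a tetrahedron is a four-holed sphere, with one boundary circle in each face. The three quadrilateral curves separate these circles into two pairs in the three possible ways. So $x$ is even if and only if, in each tetrahedron, it crosses all four faces with the same parity. As $G$ is connected, this proves the first claim.

Torsion classes have zero holonomy, so we obtain an injection of $\Lambda/\Lev$ into $H_1(G;\FF)/\langle[G]\rangle$. Both have dimension $n$, so it is an isomorphism. Now $H_1(M;\FF)$ is the quotient of $H_1(G;\FF)$ by the classes $\bar C_E$, and $\sum_E\bar C_E=[G]$ because each face has three edges. This gives the second isomorphism. The edge curves therefore span a subspace of dimension $n-(g+r)=N-r$.
\end{proof}

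\section{A symplectic basis of short curves}\label{Sec:Short}

Call a basis of $\Lambda$ \emph{adapted} if it consists of pairs $(C_i,\Gamma_i)_{i\le N}$ and $(\mfm_j,\mfl_j)_{j\le g}$, where the $C_i$ are edge curves, $\mfm_j,\mfl_j\in\calP$, we have $C_i\cdot\Gamma_i=\mfm_j\cdot\mfl_j=1$, and distinct pairs are orthogonal. Any $2n$ classes with these intersection numbers form a basis, since their Gram determinant is $1$. From $\calE\cdot\calP=0$ we see that the $C_i$ are then a basis of $\calE$, and that the $C_i,\mfm_j,\mfl_j$ are a basis of $\calP$.

Adapted bases were constructed in~\cite{MP}. We need one with small holonomy, and we obtain it by routing all the dual curves through a single tree.

\subsection{Boundary curves}
For each boundary component $S$, fix a spanning tree $T_S$ of the 1-skeleton of its triangulation. The next lemma is a homological version of a construction of Lazarus, Pocchiola, Vegter and Verroust~\cite{LPVV}.

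\begin{lemma}\label{Lem:Boundary}
There are simple closed curves $\mfm_1,\mfl_1,\dots,\mfm_g,\mfl_g$ in $H_\bdy$ with the following properties. They are disjoint, except that $\mfm_j$ meets $\mfl_j$ once, with sign $+1$. They avoid the corner arcs and the short edges lying in the trees $T_S$. Each is homologous in $H_\bdy$ to a union of normal curves having at most one arc in each triangle of its boundary component.
\end{lemma}

\begin{proof}
Let $S$ have genus $g_S$, and let $G_S$ be the graph dual to the edges of $S$ not in $T_S$. A regular neighbourhood $R$ of $G_S$ has genus $g_S$ and connected boundary. Write it as a disc $R_0$, the neighbourhood of a spanning tree of $G_S$, with $2g_S$ bands attached.

Suppose that $R_k$ consists of $R_0$ and $2k$ bands, that $\bdy R_k$ is connected, and that $k<g_S$. Some two of the remaining bands have linked feet on $\bdy R_k$, since otherwise $\bdy R$ would be disconnected. Close up their cores by boundary-parallel arcs in a collar of $\bdy R_k$, thin enough to miss the curves already chosen. The two curves obtained meet once, and we take them as the next pair. Attaching the two bands gives $R_{k+1}$, again with connected boundary.

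The circle $\bdy R_k$ runs along each edge of $G_S$ at most once in each direction. So each of our curves is homologous to a cycle in $G_S$ with coefficients in $\{0,\pm1\}$. As $G_S$ has valence at most three, such a cycle is a union of disjoint simple loops.
\end{proof}

Each tetrahedron has four boundary triangles, and each normal arc has holonomy of norm $1$. It follows that each of these curves has holonomy of norm at most $4$. It also follows that a sum of curves, at most one from each pair, has holonomy of norm at most $4g_*$. When $S$ is a torus, its two curves are homotopic in $H_\bdy$ to simple loops of $G_S$.

\subsection{Dual edge curves}
We select edges as in~\cite{MP}; see also~\cite{GHRS}. The \emph{end graph} has a vertex for each boundary component and an edge for each ideal edge. It is connected. It is not bipartite, as a face of $\calT$ gives a closed walk of length three. Choose a spanning tree $\mathcal F$, and an edge $E_0$ which closes an odd cycle with $\mathcal F$. Let $E_1,\dots,E_N$ be the remaining edges, and write $C_i=C_{E_i}$.

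\begin{prop}\label{Prop:Short}
These edge curves and the curves of Lemma~\ref{Lem:Boundary} extend to an adapted basis with $\|h(\Gamma_i)\|\le32$ for all $i$.
\end{prop}

\begin{proof}
Let $U$ be the union of all but one of the corner arcs of each end circle, the short edges in the trees $T_S$, and one long edge from each tube of $\mathcal F$. This is a spanning tree of the 1-skeleton of $H$. For $0\le i\le N$, choose a long edge $\ell_i$ in the tube of $E_i$. The loop in $U\cup\ell_0$ contains an odd number of long edges.

Let $1\le i\le N$. If the loop in $U\cup\ell_i$ contains an even number of long edges, call it $\Gamma_i^0$. Otherwise, let $\Gamma_i^0$ consist of $\ell_i$, a reduced path in $U$, the edge $\ell_0$, and a second reduced path in $U$. Modulo $2$ this is the sum of two odd loops. So in both cases $\Gamma_i^0$ can be oriented as an oscillating curve. It passes once through the tube of $E_i$ and avoids the tubes of the other edges among $E_1,\dots,E_N$. Hence we may choose the orientation so that $C_j\cdot\Gamma_i^0=\delta_{ij}$. It is disjoint from all $\mfm_j$ and $\mfl_j$.

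The curve $\Gamma_i^0$ uses each corner arc at most twice, and a quadrilateral curve crosses eight corner arcs. So $\|h(\Gamma_i^0)\|\le16$.

Now thicken $U$ to a disc and the $\ell_i$ to disjoint bands. Each $\Gamma_i^0$ crosses the disc in at most two arcs. Two such curves can be drawn disjointly in the bands, with any two arcs in the disc meeting at most once. Thus $|\Gamma_i^0\cdot\Gamma_j^0|\le4$. Put
\[
\Gamma_i=\Gamma_i^0-\sum_{j>i}(\Gamma_i^0\cdot\Gamma_j^0)\,C_j .
\]
Then $\Gamma_i\cdot\Gamma_j=0$, and intersection numbers with edge curves and boundary curves are unchanged. By \eqref{Eqn:EdgeNorm}, the correction has holonomy of norm at most $16$.
\end{proof}

\section{An integral symplectic basis}\label{Sec:Integral}

\subsection{Correcting parity}\label{Sec:Correct}
Start with any adapted basis. The following three steps make one member of each pair even. The second is a standard exchange argument for Lagrangian subspaces; compare~\cite{Bouchet}.

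\smallskip
\emph{Step 1.} By Proposition~\ref{Prop:Parity}, we can renumber the pairs $(C_i,\Gamma_i)$ so that $C_1,\dots,C_{N-r}$ form a basis for the image of $\calE$ in $\Lambda/\Lev$. Put $X_i=C_i$ for $i\le N-r$.

\smallskip
\emph{Step 2.} From each remaining pair in turn, choose a member which is independent in $\Lambda/\Lev$ of those already chosen. This is always possible. If it failed for a pair $(x,y)$, there would be combinations $z,z'$ of the chosen classes with $x-z$ and $y-z'$ even. But $(x-z)\cdot(y-z')=1$, contradicting \eqref{Eqn:EvenEven}.

We obtain a basis $X_1,\dots,X_n$ of $\Lambda/\Lev$, in which the last $g$ classes come from the boundary pairs. For $N-r<k\le N$, Step~1 forces $X_k=\Gamma_k$. Let $Y_i^0$ be the other member of the pair containing $X_i$, with its sign chosen so that $X_i\cdot Y_i^0=1$.

\smallskip
\emph{Step 3.} There are unique $B_{ij}\in\{0,1\}$ such that each of the classes
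\begin{equation}\label{Eqn:Y}
Y_i=Y_i^0+\sum_jB_{ij}X_j
\end{equation}
is even. They are found by solving a linear system over $\FF$.

\begin{lemma}\label{Lem:Correct}
The matrix $B$ is symmetric, and the classes $X_i,Y_i$ satisfy \textup{(1)} and \textup{(2)} of Theorem~\ref{Thm:Main}.
\end{lemma}

\begin{proof}
We have $Y_i\cdot Y_j=B_{ij}-B_{ji}$. This is even by \eqref{Eqn:EvenEven} and has absolute value at most $1$, so it is zero. Also $X_i\cdot X_j=0$ and $X_i\cdot Y_j=\delta_{ij}$. By \eqref{Eqn:MP}, the vectors $e_i,f_i\in J$ have the products stated in (1). Their Gram determinant is $1$, so they form a basis.

Let $N-r<k\le N$. Then $Y_k^0=-C_k$, which modulo $\Lev$ is a combination of $C_1,\dots,C_{N-r}$. Hence $B_{kj}=0$ for $j>N-r$. It follows that $C_1,\dots,C_{N-r}$ and these $Y_k$ form a basis of $\calE$.

By symmetry, $B_{jk}=0$ for these $k$ and all $j>N$. So for $j>N$, no dual curve $\Gamma_k$ appears in \eqref{Eqn:Y}, and $X_j,Y_j\in\calP$. Their intersection numbers show that they give a symplectic basis of $\calP/\calE\cong H_1(\bdy M)$.
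\end{proof}

\subsection{Disjoint simple curves}
Call simple oscillating curves $x_1,y_1,\dots,x_n,y_n$ a \emph{geometric basis} if they are disjoint, except that $x_i$ meets $y_i$ once, with sign $+1$.

\begin{lemma}\label{Lem:Twist}
Let $(x_i,y_i)$ be a geometric basis and $B$ a symmetric integer matrix. Then there is a geometric basis $(x_i,y_i')$ with $y_i'=y_i+\sum_jB_{ij}x_j$ in $\Lambda$.
\end{lemma}

\begin{proof}
Join regular neighbourhoods of the sets $x_i\cup y_i$ by $n-1$ bands, to form a connected subsurface $\Sigma$ of genus $n$ with one boundary circle. The $x_i,y_i$ generate $H_1(\Sigma)$, and each crosses the cores an even number of times. So $\calO$ is trivial on $\Sigma$. After trivialising it, oscillating curves in $\Sigma$ become ordinary oriented curves with the usual intersection numbers.

A Dehn twist about $x_i$ realises the matrix whose only nonzero entry is $\pm1$ in position $(i,i)$. For $i\ne j$, take a band sum of parallel copies of $x_i$ and $x_j$ in $\Sigma$, disjoint from every $x_k$. A twist about it realises a symmetric matrix supported in rows and columns $i,j$, with off-diagonal entries $\pm1$. These twists preserve the curves $x_k$, and composing them adds the matrices. Together with their inverses they realise every symmetric matrix.
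\end{proof}

\begin{lemma}\label{Lem:Geometric}
The basis of Proposition~\ref{Prop:Short} is represented by a geometric basis.
\end{lemma}

\begin{proof}
Cut $H$ along $C_1,\dots,C_N$, remove a regular neighbourhood of each $\mfm_j\cup\mfl_j$, and cap all boundary circles with discs. The resulting closed surface is connected, because the tubes of $\mathcal F$ are intact. The system $\calO$ extends over the caps, and it is nontrivial because of the loop in $U\cup\ell_0$.

For $i=1,\dots,N$ in turn, we join the two caps arising from $C_i$ by an embedded arc, with corresponding endpoints, which avoids the other caps and the earlier arcs. At each stage the caps and arcs have a neighbourhood which is a union of disjoint discs. So their complement is connected, and the next arc exists. For the same reason, once that arc is drawn, the complement contains a simple loop crossing the cores an odd number of times. After taking a band sum with this loop if necessary, the arc crosses the cores an even number of times.

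Back in $H$, the arcs close up to simple oscillating curves $y_i$. Suitably oriented, they make $(C_i,y_i)$, $(\mfm_j,\mfl_j)$ a geometric basis. The classes $\Gamma_i$ and $y_i$ have the same intersection numbers with edge curves and boundary curves, so $\Gamma_i=y_i+\sum_jB_{ij}C_j$ for some integers $B_{ij}$. Both families are isotropic, so $B$ is symmetric. Now apply Lemma~\ref{Lem:Twist}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Apply Section~\ref{Sec:Correct} to the basis of Proposition~\ref{Prop:Short}. Lemma~\ref{Lem:Correct} gives (1) and (2). Lemma~\ref{Lem:Geometric}, followed by Lemma~\ref{Lem:Twist} for the matrix in \eqref{Eqn:Y}, gives (4).

For (3), we estimate the holonomy of each part of \eqref{Eqn:Y}. The class $Y_i^0$ contributes at most $32$ to the norm. The edge curves together contribute at most $2$, by \eqref{Eqn:EdgeNorm}. The boundary curves contribute at most $4g_*$, and the $r$ dual curves at most $32r$. Hence $\|f_i\|\le17+2g_*+16r$. We have $\|e_i\|\le4$ unless $X_i$ is a dual curve. In that case $r\ge1$ and $\|e_i\|\le32$, which is also within the bound.

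Each pair in Lemma~\ref{Lem:Boundary} can be found in $O(n^2)$ operations. The rest of the algorithm uses spanning trees, $O(n^2)$ intersection numbers computed from \eqref{Eqn:MP}, Gaussian elimination over $\FF$, and matrix multiplication. So the classes and their holonomies are found in $O(n^3)$ operations.

Finally, vectors in a basis of $J$ are independent modulo $2J$. Edge curves with such holonomies are independent in $\Lambda/\Lev$, so by Proposition~\ref{Prop:Parity} there are at most $N-r$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Even}]
Suppose that the $\Gamma_i$ are even. Let $y$ be a combination of the $\mfm_j,\mfl_j$, and suppose $x=y+\sum_ik_iC_i$ is even. Then every $k_i=x\cdot\Gamma_i$ is even, by \eqref{Eqn:EvenEven}. Taking $y=0$ shows that the $C_i$ are independent in $\Lambda/\Lev$, so $r=0$. If $y$ vanishes in $H_1(M;\FF)$, then Proposition~\ref{Prop:Parity} provides $k_i$ for which $x$ is even. These $k_i$ are even, so $y$ is even. This proves (a) and (b).

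Conversely, assume (a) and (b), and apply Section~\ref{Sec:Correct}. Then $X_i=C_i$ for all $i\le N$. For $j>N$, the class $Y_j^0+\sum_{k>N}B_{jk}X_k$ lies in $\Lev+\calE$, so it vanishes in $H_1(M;\FF)$. By (b) it is even. The uniqueness of $B$ now gives $B_{ji}=0$ for $i\le N<j$. By symmetry,
\[
Y_i=\Gamma_i+\sum_{k\le N}B_{ik}C_k\qquad(i\le N).
\]
These classes are even, mutually orthogonal, dual to the $C_i$, and orthogonal to all $\mfm_j,\mfl_j$.

Now assume only (a), and again apply Section~\ref{Sec:Correct}. Let $\Pi$ be the span of the last $g$ pairs $(X_j,Y_j)$, so that $\calP=\calE\oplus\Pi$. Replace each $\mfm_j$ and $\mfl_j$ by its projection to $\Pi$. Then $Y_1,\dots,Y_N$ are even duals for the new classes, so (b) holds for them.

This replacement changes the class representing $x\in H_1(\bdy M)$ by $\sum_E\phi_E(x)C_E$, for certain homomorphisms $\phi_E\colon H_1(\bdy M)\to\ZZ$. If $\bdy M$ is connected, then $\phi_E$ is intersection with some loop based at an endpoint of $E$. Dragging that endpoint around the loop, in the appropriate direction, adds $\phi_E(x)C_E$ to each curve $x$ in $H_\bdy$. These moves change the curves only by an isotopy of $\bdy M$.
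\end{proof}

\section{Matrices and integer solutions}\label{Sec:Matrices}

From now on $\bdy M$ consists of tori. Let $K$ be the 1-skeleton of $H_\bdy$. A normal curve determines a loop in $K$, with one corner arc for each normal arc, and a short edge wherever the curve changes between turning left and turning right. We take $\mfm_j,\mfl_j$ to be the simple loops of the dual graph given by Lemma~\ref{Lem:Boundary}, regarded in this way as simple loops in $K$.

Given numbers $\theta_{t,a},\theta_{t,b},\theta_{t,c}$ for each tetrahedron, define a cochain $\theta$ on $K$ which takes these values on the corresponding corner arcs and vanishes on short edges.

\begin{definition}
A \emph{flattening} is an integer-valued $\theta$ such that
\[
\theta_{t,a}+\theta_{t,b}+\theta_{t,c}=1,\qquad\theta(C_E)=2,\qquad\theta(\mfm_j)=\theta(\mfl_j)=0
\]
for all $t$, $E$ and $j$, where $\theta$ is evaluated on an end circle of $E$.
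\end{definition}

It is well known that the choice of simple normal curves forming a basis on each torus does not affect these conditions; see for example~\cite{FG}.

Put a flat metric on each torus. Draw $K$ so that end circles are smooth, and short edges are smooth and meet them at right angles. Let $\rho$ be the cochain assigning to each oriented edge its total geodesic curvature divided by $\pi$. A simple closed curve on a flat torus has total turning $\pm2\pi$ if it bounds a disc, and $0$ otherwise. So a simple loop $z$ in $K$, with $n_L$ left turns and $n_R$ right turns at vertices, satisfies
\begin{equation}\label{Eqn:Turning}
\rho(z)+\tfrac12(n_L-n_R)\in\{-2,0,2\},
\end{equation}
with value $0$ when $z$ is essential.

By the Gauss--Bonnet theorem, $\rho$ equals $2$ on an end circle and $1$ on the clockwise boundary of a hexagon. It vanishes on $\mfm_j$ and $\mfl_j$, since on these loops each short edge gives one left turn and one right turn. These loops together generate the cycles of $K$. Therefore
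\begin{equation}\label{Eqn:Rho}
\text{an integral $\theta$ is a flattening if and only if $\theta(z)=\rho(z)$ for all cycles $z$ of $K$.}
\end{equation}

\subsection{Solving the equations}
Let $\theta^0$ equal $1$ on corner arcs labelled $c$, and $0$ elsewhere. The cochain $\nu=\rho-\theta^0$ vanishes on boundaries of hexagons, so it defines a homomorphism $H_1(H_\bdy)\to\ZZ$.

\begin{lemma}\label{Lem:Nu}
The homomorphism $\nu$ descends to $\calP$, and takes even values on $\calP\cap\Lev$.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of $H_1(H_\bdy)$ obtained by identifying the two end circles of each tube. Clearly $\nu$ descends to $A$. The group $A$ is generated by the $C_E,\mfm_j,\mfl_j$, and the end circles on each torus sum to zero. These $n_c$ relations are independent, because the end graph is connected and not bipartite. So $A$ has rank at most $N+2g$, which is the rank of $\calP$. Hence the surjection $A\to\calP$ has torsion kernel, and $\nu$ descends.

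Write an even class $x\in\calP$ as a combination $z$ of the normal curves $C_i,\mfm_j,\mfl_j$. Then $\rho(z)$ is even. Since $h(x)\in2J$, the numbers of corner arcs of $z$ labelled $a$, $b$ and $c$ in any one tetrahedron have the same parity. So $\theta^0(z)$ has the parity of the total number of normal arcs in $z$. This is the number of times $z$ crosses faces of $\calT$, which by Proposition~\ref{Prop:Parity} is congruent to $0$ or $2n$ modulo $2$.
\end{proof}

By Theorem~\ref{Thm:Main}(2), those $X_i,Y_i$ which lie in $\calP$ form a basis of $\calP$. Extend $\nu$ to $\Lambda$ by making it zero on the others. Let $\SY$ be the matrix with rows $e_1,f_1,\dots,e_n,f_n$, and let $\Omega$ be the matrix of $\omega$, both in the basis $\va_1,\vb_1,\dots,\va_n,\vb_n$. Put
\[
\overline C=\bigl(\nu(X_1),\tfrac12\nu(Y_1),\dots,\nu(X_n),\tfrac12\nu(Y_n)\bigr)^T .
\]

\begin{prop}\label{Prop:Solve}
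The vector $Z=-\Omega\,\SY^T\,\Omega\,\overline C$ is integral. Its entries are the values $\theta_{1,a},\theta_{1,b},\dots,\theta_{n,a},\theta_{n,b}$ of a flattening.
\end{prop}

\begin{proof}
By Lemma~\ref{Lem:Nu}, $\overline C$ is integral, and hence so is $Z$. Since $\SY\,\Omega\,\SY^T=\Omega$, we have $\SY\cdot Z=\overline C$. Regard $Z$ as a homomorphism $\psi\colon J\to\ZZ$. The last equation says that $\psi(h(x))=\nu(x)$ for all $x\in\Lambda$. So the cochain $\theta^0+\psi\circ h$ agrees with $\rho$ on all cycles of $K$, and \eqref{Eqn:Rho} applies.
\end{proof}

\subsection{Small solutions}
We first reduce a flattening on each torus separately. We use shortest path distances as potentials, as Hassin did for planar flows~\cite{Hassin}. For a function $p$ on the vertices of $K$, let $\delta p$ assign to an oriented edge the value of $p$ at its head minus the value at its tail.

\begin{lemma}\label{Lem:Potential}
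For every flattening $\theta$, there is an integer-valued $p$ such that $u=\theta+\delta p$ is non-negative on each corner arc, and has absolute value at most $1$ on each short edge.
\end{lemma}

\begin{proof}
Form a directed graph from $K$. A corner arc may be traversed only positively, at cost equal to its value under $\theta$. A short edge may be traversed in either direction, at cost $1$. We claim that no simple directed cycle $z$ has negative cost.

An end circle has cost $2$, as does a single short edge traversed in both directions. Any other $z$ is a simple loop in $K$ containing $m\ge1$ short edges. No two short edges share a vertex, and the corner arcs are traversed anticlockwise. So $z$ turns right at both ends of each short edge, and makes no other turns. By \eqref{Eqn:Turning} and \eqref{Eqn:Rho}, $\theta(z)\ge m-2$. Its cost is therefore at least $2m-2\ge0$.

Choose a base vertex on each torus, and let $-p(x)$ be the least cost of a directed path from the base vertex to $x$. This is finite by the claim. The triangle inequality says that on every directed edge, the cost plus $\delta p$ is non-negative. These are the required inequalities.
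\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Small}]
A flattening exists by Proposition~\ref{Prop:Solve}. Let $\theta$ be any flattening, and take $p$ and $u$ from Lemma~\ref{Lem:Potential}. Then $u$ sums to $2$ around each end circle, and to $1$ clockwise around each hexagon.

For a long edge $\ell$ with endpoints $x,y$, put $s(\ell)=p(x)+p(y)$. The two corner arcs of a rectangle have the same value of $\theta$. So in the notation of \eqref{Eqn:Rectangle},
\[
s(\ell_1)-s(\ell_0)=u(\gamma^+)-u(\gamma^-).
\]
Sum this over consecutive rectangles in a tube. The sums of the $u(\gamma^+)$ and of the $u(\gamma^-)$ both lie in $[0,2]$. Hence any two values of $s$ on one tube differ by at most $2$. We may therefore choose integers $k_E$ such that
\[
\sigma(\ell)=s(\ell)-2k_E\in\{-1,0,1,2\}
\]
for every long edge $\ell$ in the tube of $E$.

Put $v=\sum_Ek_Eh(C_E)$ and $\theta'_{t,a}=\theta_{t,a}+\omega(v,\va_t)$, and similarly for $b$ and $c$. Since $\calE\cdot\calP=0$, equation \eqref{Eqn:MP} shows that $\theta'$ is a flattening. By symmetry, it suffices to bound $\theta'_{t,a}$.

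Push $Q_{t,a}$ into the 1-skeleton, as before Theorem~\ref{Thm:Adjoint}. It consists of the paths $\pi_0,\dots,\pi_3$, long edges $\ell_b,\ell_b'$ where these paths start, and long edges $\ell_c,\ell_c'$ where they end. Thus
\[
\sum_{i=0}^3u(\pi_i)=2\theta_{t,a}+s(\ell_c)+s(\ell_c')-s(\ell_b)-s(\ell_b').
\]
By \eqref{Eqn:EdgeSum}, this becomes
\begin{equation}\label{Eqn:Final}
2\theta'_{t,a}=\sum_{i=0}^3u(\pi_i)+\bigl(\sigma(\ell_b)+\sigma(\ell_b')-\sigma(\ell_c)-\sigma(\ell_c')\bigr).
\end{equation}
The bracket has absolute value at most $6$. The paths $\pi_2,\pi_3$ are short edges, so $|u(\pi_2)|,|u(\pi_3)|\le1$. The path $\pi_0$ consists of a positive corner arc and two short edges, so $u(\pi_0)\ge-2$. The rest of the boundary of its hexagon consists of two positive corner arcs and one short edge, so $1-u(\pi_0)\ge-1$. Hence $|u(\pi_0)|\le2$, and likewise $|u(\pi_1)|\le2$. So the right side of \eqref{Eqn:Final} has absolute value at most $12$.
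\end{proof}

\subsection{The Whitehead link}\label{Sec:Whitehead}
Mathews and Purcell~\cite[\S8]{MP} compute a basis for the five-tetrahedron triangulation of the Whitehead link complement from~\cite{HMP}. In their notation the edge curves are $C_\infty,C_{2/1},C_{3/1}$, and the boundary curves are $\mfm_0,\mfl_0,\mfm_1,\mfl_1$. Their duals satisfy $\Gamma\cdot C=1$, so we reverse the signs. Applying Section~\ref{Sec:Correct} to their matrix, we may take
\begin{align*}
X_1&=C_\infty, & Y_1&=-\Gamma_\infty+C_{3/1}+\mfm_0+\mfm_1,\\
X_2&=C_{2/1}, & Y_2&=-\Gamma_{2/1}+\mfm_1,\\
X_3&=C_{3/1}, & Y_3&=-\Gamma_{3/1}+C_\infty+\mfm_0+\mfm_1,\\
X_4&=\mfm_0, & Y_4&=\mfl_0+C_\infty+C_{3/1},\\
X_5&=\mfm_1, & Y_5&=\mfl_1+C_\infty+C_{2/1}+C_{3/1}.
\end{align*}
The rows $e_1,f_1,\dots,e_5,f_5$ form the following element of $\mathrm{Sp}(10,\ZZ)$.
\[
\SY=\left(\begin{array}{rr|rr|rr|rr|rr}
-2&-1&1&2&2&1&-1&-1&-1&-1\\
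0&0&0&-1&-1&0&1&0&0&0\\
1&0&-1&-1&0&0&0&1&0&1\\
0&0&0&-1&-1&0&0&0&0&0\\
0&1&1&0&0&1&1&0&1&0\\
-1&-1&0&0&0&0&0&0&-1&0\\
0&0&0&0&0&0&1&0&-1&0\\
-1&0&1&1&1&1&0&0&0&-1\\
-1&-1&0&-1&0&0&0&0&0&0\\
-1&-1&1&0&1&1&0&0&0&0
\end{array}\right)
\]

The class $Y_4$ is even, so $\mfl_0$ vanishes in $H_1(M;\FF)$. However, $h(\mfl_0)=\vb_3-\vb_4$ is not even, where the tetrahedra are numbered from $0$. The torus containing $\mfl_0$ has only one vertex, so the class in $\Lambda$ of a curve on this torus depends only on its homology class in the torus. Hence $\mfl_0$ lies in the span of any basis of curves there, and condition (b) of Theorem~\ref{Thm:Even} fails for all of them. To obtain even duals for this triangulation, one must add to the boundary curves on this torus some edge curves which do not meet it, as in $Y_4$.

\end{document}
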